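\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\oV}{\overline{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tp}{\mathsf{t}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Partition functions are Teichm\"uller modular forms]
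{A direct proof that partition functions of holomorphic vertex operator algebras are Teichm\"uller modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carpi and Codogni proved that the genus $g$ partition function of a holomorphic vertex operator algebra of central charge $c$, divided by the $c$-th power of the Heisenberg partition function, converges to a Teichm\"uller modular form of weight $c/2$. We give a short proof of their theorem. It does not use factorization, convergence of sewing, local freeness of conformal blocks, Atiyah algebras or the Picard group of the moduli space. These are replaced by an upper bound for the conformal blocks on a rational nodal curve, Nakayama's lemma and analytic continuation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A two-dimensional conformal field theory attaches a partition function to every closed Riemann surface. Friedan and Shenker \cite{FS} proposed to regard these functions as sections of bundles on the compactified moduli spaces $\oM_g$. For a holomorphic vertex operator algebra (VOA) $V$, the proposal becomes a precise question. Sewing $g$ handles to the sphere produces a formal series $\cZ_{V,g}$, which depends on the feet $w_i,z_i$ of the handles and on sewing parameters $q_i$. One expects this series to converge and to represent a section of a power of the Hodge line bundle $\lambda_g$, see e.g.\ \cite{GKV}. After a first approach in the preprint \cite{Cod}, this was established by Carpi and Codogni \cite{CC}. We give a simpler proof.

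Let $U_g\subset\C^{3g}$ be the open set of points $(w,z,q)$ such that the $2g$ closed disks with centres $w_i$, $z_i$ and radii $|q_i|^{1/2}$ are pairwise disjoint. It parametrizes a family of stable curves, and $\{q_1\cdots q_g=0\}$ is the preimage of the boundary divisor $\delta_0$. Let $M(1)$ be the rank one Heisenberg VOA.

\begin{theorem}[Carpi--Codogni]\label{T:main}
Let $g\geq 1$ and let $V$ be a holomorphic VOA of central charge $c$.
\begin{enumerate}
\item The series $\cZ_{V,g}$ and $\cZ_{M(1),g}$ converge on $U_g$, the second one has no zeros, and $\cZ_{V,g}\,\cZ_{M(1),g}^{-c}$ is a Teichm\"uller modular form of degree $g$ and weight $c/2$.
\item There are a trivialization $\phi_0$ of $\lambda_g$ over $U_g$, independent of $V$ and $c$, and a section $u_{V,g}\in H^0(\oM_g,\lambda_g^{\otimes c/2})$, such that $\phi_0^{\otimes c/2}(u_{V,g})=\cZ_{V,g}$.
\end{enumerate}
\end{theorem}

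This is \cite[Theorem 1.1]{CC}. The set $U_g$ contains all the domains $U_{g,r}$ of the more precise statement \cite[Theorem 7.3]{CC}. We also obtain expansions of $u_{V,g}$ at the other boundary divisors (Proposition \ref{P:deltai}).

For $g=1$ the two series are $\sum_n\dim V_n\,e^{2\pi\ii n\tau}$ and $\prod_{n\geq1}(1-e^{2\pi\ii n\tau})^{-1}$, and the statement is due to Zhu \cite{Zhu96}. In higher genus, the proof in \cite{CC} builds on the general theory of conformal blocks. It uses local freeness and factorization on $\oM_{g,n}$ \cite{DGT2} and convergence of sewing \cite{Gui}. It identifies the resulting line bundle through Atiyah algebras \cite{BS,DGT1} and the Picard group of $\M_g$ \cite{AC}. Finally, it finds the Heisenberg factor from the partition functions of lattice VOAs \cite{TW1}.

We use none of these results. The series itself supplies a conformal block, so an \emph{upper} bound on the space of blocks is enough, and this bound is needed only near one degenerate curve. The argument has three steps.
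\begin{itemize}
\item On a rational nodal curve, a conformal block is a multiple of the vacuum. By Nakayama's lemma, on nearby curves all components of a block are holomorphic multiples of its vacuum component. The logarithmic derivative of $\cZ_{V,g}$ therefore converges, and so does $\cZ_{V,g}$.
\item Finitely many components of the block satisfy a linear differential system, so $\cZ_{V,g}$ continues to Teichm\"uller space. There is no need to construct a flat connection, because we already have a solution.
\item Two Schottky uniformizations of a curve near the degenerate one give proportional blocks. With Rauch's formula, this gives modularity up to a character. The character is trivial because the series is single valued in $q_1$.
\end{itemize}

Most of the tools have earlier sources. Defining blocks by the primary fields and the Virasoro field is Zhu's idea \cite{Zhu94}. The finiteness argument follows \cite{TUY,AN}, and the formal sewing identities go back to \cite{TUY}. Convergence is deduced from differential equations in \cite{Zhu96,Gui}. Tuite and Welby \cite{TW1,TW2} found the Ward identities in Schottky coordinates, the differential equation for $\cZ_{M(1),g}$ and the way the automorphy factor arises. The module in Proposition \ref{P:rigid} is a version with several poles of Li's regular representation \cite{Li02}. Our contribution is the observation that these elementary parts of the theory suffice when they are combined as above.

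\subsection*{Organization of the paper}
Section \ref{S:voa} proves the two facts about holomorphic VOAs that we need. Section \ref{S:part} defines the partition function, and Section \ref{S:moduli} collects classical material on curves. Section \ref{S:blocks} treats conformal blocks and the formal identities satisfied by the sewn series. Convergence and modularity are proved in Section \ref{S:proof}, and the extension to $\oM_g$ in Section \ref{S:boundary}.

\section{Vertex operator algebras}\label{S:voa}

\subsection{Notation and standard facts}
General references are \cite{FHL,FBZ}. Our VOAs are self-dual and of CFT type. Thus $V=\bigoplus_{k\geq0}V_k$, $V_0=\C\Omega$, and there is a non-degenerate symmetric invariant bilinear form with $(\Omega,\Omega)=1$. For $a$ of weight $d$ we write
$$Y(a,x)=\sum_n a_{(n)}x^{-n-1}=\sum_m a_m x^{-m-d}.$$
The conformal vector is $\nu$, and $T(x)=Y(\nu,x)=\sum L_mx^{-m-2}$. If $a$ is quasi-primary, the transpose of $a_m$ is $a_m^\tp=(-1)^da_{-m}$.

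The form identifies $\oV=\prod_kV_k$ with the dual of $V$. The modes act on $\oV$, and $(v,Y(a,x)\psi)\in\C((x^{-1}))$ for $v\in V$ and $\psi\in\oV$. We write $\Res$ for the coefficient of $x^{-1}$ in such a series, that is, minus the residue at $\infty$. Ordinary residues are written $\res$. For $a$ quasi-primary of weight $d$ and $f=\sum_{m\leq m_0}f_mx^{m+d-1}$, put
$$a[f]=\Res f(x)Y(a,x)=\sum_m f_ma_m,\qquad T[f]=\nu[f].$$
Then $a[f]$ acts on $\oV$, and $a[f]^\tp=(-1)^d\sum f_ma_{-m}$ acts on $V$.

We regard $f$ as the differential $f(x)\,dx^{1-d}$. Let $\hat x$ be another coordinate with a simple pole at $\infty$, and write $f\,dx^{1-d}=\hat f\,d\hat x^{1-d}$. There is an invertible operator $R$ on $\oV$ such that $(\Omega,R\psi)=(\Omega,\psi)$ and
\begin{equation}\label{E:coord}
R\,a[f]\,R^{-1}=a[\hat f]\quad(a\text{ primary}),\qquad
R\,T[f]\,R^{-1}=T[\hat f]+\frac{c}{12}\Res f\{\hat x,x\},
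\end{equation}
where $\{\hat x,x\}$ is the Schwarzian derivative. These are the transposes of the transformation laws in \cite[Sections 6.4 and 8.2]{FBZ} for the coordinates $1/x$ and $1/\hat x$.

As in \cite{CC}, $V$ is \textbf{holomorphic} if every weak $V$-module is a direct sum of copies of $V$. In that case $C_2(V)=\operatorname{span}\{a_{(-2)}b\}$ has finite codimension \cite{Li99}. Moreover $c$ is a positive multiple of $8$ unless $V=\C$, see \cite{Zhu96} and \cite[Section 2]{DM}. For $V=\C$ we have $c=0$ and $\cZ_{V,g}=1$, so we exclude this case. In the rest of this section $V$ is holomorphic.

\subsection{Primary generators}

\begin{lemma}\label{L:gen}
There is a finite set $\cG$, consisting of $\nu$ and of primary vectors of positive weight, with the following property. For every $N\geq1$, the subspace $\sum_{a\in\cG,\,m\geq N}a_{-m}V$ contains $V_k$ for all large $k$. For $N=1$ it contains $V_k$ for all $k>0$.
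\end{lemma}

\begin{proof}
Since $c>1$, the Kac determinant formula \cite[Lecture 8]{KR} shows that a Virasoro highest weight module is irreducible if its weight is positive, or if its generator has weight zero and is killed by $L_{-1}$. So the Virasoro submodule $V'$ generated by the primary vectors is a direct sum of irreducible highest weight modules. In particular $\sum_{n>0}L_{-n}V'$ contains no non-zero primary vector. Suppose $V_j\subset V'$ for all $j<k$. The orthogonal complement of $\sum_{n>0}L_{-n}V_{k-n}$ in $V_k$ consists of primary vectors, so these two subspaces meet trivially and span $V_k$. By induction, $V'=V$.

We have $L_{-n}V\subset C_2(V)$ for $n=1$ and $n\geq3$, and $L_{-2}$ induces multiplication by $\nu$ on the algebra $V/C_2(V)$. This algebra is therefore generated by a finite set $\cG$ consisting of $\nu$ and of primary vectors of positive weight. Their classes are nilpotent, because the algebra is graded and finite dimensional.

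By \cite[Sections 2--4]{Li05}, $V$ has a decreasing filtration by graded subspaces, finite on each $V_k$, with the following properties. The space $\gr V$ is a commutative algebra with a derivation $\partial$, and it is generated as a differential algebra by $V/C_2(V)$. Multiplication by $\partial^n a$ is induced by $n!\,a_{(-n-1)}$.

In characteristic zero a derivation preserves nilpotent elements. Hence the quotient of $\gr V$ by the ideal $(\partial^na:a\in\cG,\ n\geq N-1)$ is generated by finitely many nilpotent elements. It is thus finite dimensional, and it equals $\C$ if $N=1$. The filtration is finite on each $V_k$, and $a_{(-n-1)}=a_{-n-d}$ with $d\geq1$, so the lemma follows.
\end{proof}

We fix $\cG$ from now on. The case $N=1$ shows that $\cG$ generates $V$. By transposition it also shows that, for $\psi\in\oV$,
\begin{equation}\label{E:vac}
a_m\psi=0\ \text{ for all }a\in\cG,\ m\geq1\quad\Longrightarrow\quad\psi\in\C\Omega .
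\end{equation}

\subsection{A characterization of the vacuum}
The next statement is the key use of holomorphicity.

\begin{proposition}\label{P:rigid}
Let $P$ be a polynomial with simple roots, and let $\psi\in\oV$. Suppose that, for every $a\in\cG$ of weight $d$, the series $P(x)^dY(a,x)\psi$ contains no negative powers of $x$. Then $\psi\in\C\Omega$.
\end{proposition}

\begin{proof}
Call $a\in V$ \emph{tame} on $\chi\in\oV$ if, for some $N$, the series $P(x)^NY(a,x)\chi$ has no negative powers of $x$. Equivalently, the series $(v,Y(a,x)\chi)$, $v\in V$, are the expansions at $\infty$ of rational functions with common denominator $P^N$. We identify them with these functions.

Let $a$ and $b$ be tame on $\chi$, and let $N$ be large. By locality,
$$(x-y)^NP(x)^NP(y)^N\,(v,Y(a,x)Y(b,y)\chi)$$
is unchanged if the two fields are exchanged. In the order shown, it has no negative powers of $y$ and its powers of $x$ are bounded above. In the other order, the same holds with $x$ and $y$ exchanged. So it is a polynomial. The two products of fields are therefore the expansions, for $|x|\gg|y|\gg0$ and for $|y|\gg|x|\gg0$, of one rational function $G_v(x,y)$ with denominator $(x-y)^NP(x)^NP(y)^N$. The Borcherds identity of $V$ gives
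\begin{equation}\label{E:ope}
(v,Y(a_{(k)}b,y)\chi)=\res_{x=y}(x-y)^kG_v(x,y).
\end{equation}
The denominator on the right is a power of $P(y)$ independent of $v$, so $a_{(k)}b$ is tame on $\chi$. Consequently $\psi$ belongs to the space $D\subset\oV$ of vectors on which all of $V$ is tame.

Fix a root $w$ of $P$. For $\chi\in D$ define $b^w_{(n)}\chi\in\oV$ by
$$(v,b^w_{(n)}\chi)=\res_{y=w}(y-w)^n(v,Y(b,y)\chi).$$
This vanishes for large $n$, and $\Omega^w_{(n)}=\delta_{n,-1}$. Applying the definition to the transposed modes of $a$ acting on $v$, we get
$$(v,Y(a,x)b^w_{(n)}\chi)=\res_{y=w}(y-w)^nG_v(x,y).$$
The denominator on the right is a power of $P(x)$ independent of $v$. Hence $b^w_{(n)}\chi\in D$, and
$$(v,a^w_{(m)}b^w_{(n)}\chi)=\res_{x=w}\res_{y=w}(x-w)^m(y-w)^nG_v .$$
The opposite order of the operators gives the opposite order of the residues. Now apply Cauchy's identity
$$\res_{x=w}\res_{y=w}-\res_{y=w}\res_{x=w}=\res_{y=w}\res_{x=y}$$
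to $(x-w)^m(y-w)^n(x-y)^kG_v$. In view of \eqref{E:ope}, the result is the Borcherds identity for the new modes. So they make $D$ a weak $V$-module, which is a direct sum of copies of $V$.

By hypothesis, for $a\in\cG$ the function $(v,Y(a,x)\psi)$ has a pole of order at most $d$ at $w$. This says that $a^w_m\psi=0$ for $m\geq1$. By \eqref{E:vac}, the component of $\psi$ in each copy of $V$ is a multiple of the vacuum. Thus $a^w_{(n)}\psi=0$ for all $n\geq0$, and there is no pole at $w$. Since $w$ was any root, $Y(a,x)\psi$ has no negative powers of $x$. A second application of \eqref{E:vac} gives $\psi\in\C\Omega$.
\end{proof}

\section{The partition function}\label{S:part}

Let $V$ be any self-dual VOA of CFT type, and let $\{v_k^j\}_j$ be an orthonormal basis of $V_k$. Put $\gamma_k(w,z)=\sum_jY(v_k^j,w)Y(v_k^j,z)$.

\begin{definition}
The \textbf{sewn state} and the \textbf{genus $g$ partition function} of $V$ are
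$$\Phi_{V,g}=\sum_{n\in\N^g}\gamma_{n_1}(w_1,z_1)\cdots\gamma_{n_g}(w_g,z_g)\,\Omega\;q_1^{n_1}\cdots q_g^{n_g},
\qquad \cZ_{V,g}=(\Omega,\Phi_{V,g}).$$
\end{definition}

For $v\in V$, each coefficient of $q^n$ in $(v,\Phi_{V,g})$ converges for $|w_1|>|z_1|>\dots>|z_g|$ to a rational function with poles only on the diagonals \cite[Section 3.5]{FHL}. As in \cite{CC}, we replace the coefficients by these functions. Convergence then means absolute and locally uniform convergence of the power series in $q$. Note that $\cZ_{V,g}=1$ at $q=0$. We usually omit the index $g$.

Write $(p_1,\dots,p_{2g})=(w_1,z_1,\dots,w_g,z_g)$ and
$$\langle b_1\otimes\dots\otimes b_{2g}\rangle=Y(b_1,p_1)\cdots Y(b_{2g},p_{2g})\Omega\in\oV.$$
Then $\Phi_V=\langle E(q_1)\otimes\dots\otimes E(q_g)\rangle$, where $E(q)=\sum_{k,j}q^k\,v_k^j\otimes v_k^j$. We need two identities, for $a$ quasi-primary of weight $d$. First, $a_m^\tp=(-1)^da_{-m}$ gives
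\begin{equation}\label{E:casimir}
q^l(a_{k-l}\otimes1)E(q)=(-1)^dq^k(1\otimes a_{l-k})E(q)\qquad(k,l\geq0).
\end{equation}
Second, let $f$ be a rational function with poles among the $p_j$ and $\infty$. Then
\begin{equation}\label{E:residue}
a[f]\,\langle b_1\otimes\dots\otimes b_{2g}\rangle
=\sum_j\big\langle b_1\otimes\dots\otimes\res_{u=0}f(p_j+u)Y(a,u)b_j\otimes\dots\otimes b_{2g}\big\rangle .
\end{equation}
This is the residue theorem for $f(x)\,(v,Y(a,x)\langle b_1\otimes\dots\otimes b_{2g}\rangle)\,dx$, whose expansions at the $p_j$ are given by associativity.

\section{Moduli of curves and modular forms}\label{S:moduli}

We refer to \cite{ACG} for families of stable curves, to \cite{Bers,Hej} for Schottky space and to \cite{Fay} for differentials. In genus one, $\M_1$ means $\M_{1,1}$.

\subsection{The Schottky family}\label{SS:family}
Write $s=(w,z,q)$ and $U=U_g$. Let $\cS\subset\C^{3g}$ be the open set where the maps $x\mapsto w_i+q_i/(x-z_i)$ freely generate a Schottky group whose domain of discontinuity contains $\infty$. Let $C_s$ be the quotient curve and let $p\in C_s$ be the image of $\infty$. We have $U\cap\cS=U\cap\{q_1\cdots q_g\neq0\}$.

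The family extends over $U$ by plumbing. Near $w_i$ and $z_i$ one inserts a \emph{neck}
$$uu'=q_i,\qquad u=x-w_i\ \text{ near }w_i,\qquad u'=x-z_i\ \text{ near }z_i .$$
On the total space of the neck, $u$, $u'$ and the parameters other than $q_i$ are coordinates. All fibres are irreducible. For $q=0$ the fibre is $\mathbb P^1$ with each $w_i$ glued to $z_i$.

Let $K$ be the relative dualizing sheaf. On a neck it is generated by $du/u=-du'/u'$, and $K^{-1}$ is the sheaf of vertical vector fields. For a polydisk $O\subset U\cup\cS$, let $H_d(O)$ be the space of sections of $K^{1-d}$ on the family over $O$ that are holomorphic except for a pole of finite order along $p$. Let $H_d(s)$ be the analogous space for $C_s$. We identify a section $f(x)\,dx^{1-d}$ with the expansion of $f$ at $\infty$.

A line bundle of degree greater than $2g-2$ on a fibre has no $H^1$. By Grauert's base change theorem and Cartan's Theorem B, this has the following consequences.
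\begin{enumerate}[(a)]
\item The restriction $H_d(O)\to H_d(s)$ is onto for every $s\in O$.
\item For $m\geq2gd$, $H_d(O)$ contains an element $x^{m+d-1}+(\text{lower powers of }x)$.
\item Every vector field $\theta$ on $O$ tangent to $\{q_1\cdots q_g=0\}$ lifts to a vector field on the total space with a pole only along $p$.
\end{enumerate}
For (c), it is enough to have local lifts, since their differences form a cocycle in $K^{-1}$. On the $i$-th neck we lift $q_i\partial_{q_i}$ to $u\partial_u$. We lift $\partial_{w_j}$, $\partial_{z_j}$ and $q_j\partial_{q_j}$ (the last for $j\neq i$) to the vector fields with the same names in the neck coordinates.

In the coordinates $(s,x)$ we write the lift in (c) as $\theta+\xi_\theta(x)\partial_x$. The function $\xi_\theta$ is unique modulo $H_2(O)$.

\subsection{Teichm\"uller modular forms}\label{SS:teich}
Let $S_g$ be the space of marked Schottky groups up to conjugation. Its universal cover is the Teichm\"uller space $T_g$. We choose the marking so that the cycles $A_i$ of the symplectic basis $\{A_i,B_i\}$ are the circles around the $w_i$.

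Put $\tS=\cS\times_{S_g}T_g$, a covering of $\cS$. The projection $\tS\to T_g$ is a submersion and topologically a fibre bundle. Its fibres are connected, because the domain of discontinuity of a Schottky group is connected. The tangent space of $T_g$ at a marked curve $C_s$ is
\begin{equation}\label{E:KS}
H^1(C_s,K^{-1})=\C((x^{-1}))\big/\big(H_2(s)+x^2\C[[x^{-1}]]\big),
\end{equation}
and the projection sends $\theta$ to the class of $\xi_\theta$, its Kodaira--Spencer class.

The $A$-periods identify $H^0(C_s,K)$ with $\C^g$, also for nodal fibres. So the differentials $\omega_j$ with $\oint_{A_i}\omega_j=\delta_{ij}$ give a frame $\omega_1\wedge\dots\wedge\omega_g$ of $\lambda_g$ over $T_g$ and over $U$. Let $\tau$ be the period matrix. An element $\varphi$ of the mapping class group $\Gamma_g$ replaces $A$ by $\mathsf cB+\mathsf dA$, for integer matrices $\mathsf c,\mathsf d$. It divides the frame by the cocycle $J_\varphi=\det(\mathsf c\tau+\mathsf d)$.

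A \textbf{Teichm\"uller modular form} of degree $g$ and weight $k$ is a holomorphic function $F$ on $T_g$ such that $\varphi^*F=J_\varphi^kF$ for all $\varphi\in\Gamma_g$, and such that the section $F\,(\omega_1\wedge\dots\wedge\omega_g)^{\otimes k}$ of $\lambda_g^{\otimes k}$ extends from $\M_g$ to $\oM_g$. Deck transformations of $T_g\to S_g$ have $J_\varphi=1$, so $F$ is also a function on $S_g$ and on $\cS$.

\subsection{The bidifferential of the second kind}\label{SS:bergman}
For $n\geq1$, let $\eta_n$ be the section of $K$ with a pole only at $p$, with zero $A$-periods, and with expansion
$$\eta_n=\Big(nx^{n-1}+\sum_{m\geq1}b_{mn}x^{-m-1}\Big)dx .$$
It exists and is unique by Riemann--Roch, and it is holomorphic over $U\cup\cS$ by base change. Put
$$\beta(x)=\frac12\sum_{m,n\geq1}b_{mn}x^{-m-n-2}.$$
On a smooth fibre, let $\omega(x,y)$ be the bidifferential of the second kind with zero $A$-periods. Then $\eta_n=\Res_yy^n\omega(x,y)$, and hence
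\begin{equation}\label{E:beta}
\beta(x)\,dx^2=\frac12\lim_{y\to x}\Big(\omega(x,y)-\frac{dx\,dy}{(x-y)^2}\Big).
\end{equation}
The subtracted term is M\"obius invariant, so this is a holomorphic quadratic differential on $C_s$. In particular $\Res\xi\beta$ depends only on the class of $\xi$ in \eqref{E:KS}.

\begin{lemma}\label{L:rauch}
Suppose that $(s,X)$ and $(\hat s,\varphi X)$ in $\tS$ define the same pointed curve $(C,p)$, with Schottky coordinates $x$ and $\hat x$. Let $\theta$ be a tangent vector to $T_g$ at $X$, represented by $\xi\partial_x=\hat\xi\partial_{\hat x}$. Then
$$\Res\hat\xi\hat\beta=\Res\xi\beta-\frac1{12}\Res\xi\{\hat x,x\}-\frac12\,\theta\log J_\varphi .$$
\end{lemma}

\begin{proof}
We first recall Rauch's formula in our normalization. Write $\omega_i=\omega_i(s,x)\,dx$. Its Lie derivative along $\theta+\xi\partial_x$ is $(\theta\omega_i)\,dx+d(\xi\omega_i)$. This is a meromorphic differential with a pole only at $p$, with $A$-periods zero and $B$-periods $\theta\tau_{ij}$. Riemann's bilinear relation with $\omega_j$ gives
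$$\theta\tau_{ij}=2\pi\ii\,\res_p\Big(\textstyle\int_p\omega_j\Big)d(\xi\omega_i)=2\pi\ii\Res\xi\omega_i\omega_j .$$
Since $\oint_{B_i}\omega(x,\cdot)=2\pi\ii\,\omega_i(x)$, the bidifferential for the new marking is
$$\omega(x,y)-2\pi\ii\sum\kappa_{ij}\,\omega_i(x)\omega_j(y),\qquad\kappa=(\mathsf c\tau+\mathsf d)^{-1}\mathsf c .$$
Changing $x$ to $\hat x$ adds $\frac16\{\hat x,x\}dx^2$ to the subtracted term in \eqref{E:beta} on the diagonal. Therefore
$$\hat\beta\,d\hat x^2=\Big(\beta-\frac1{12}\{\hat x,x\}-\pi\ii\sum\kappa_{ij}\omega_i\omega_j\Big)dx^2 .$$
Pair this with $\xi$ and use $\sum\kappa_{ij}\,\theta\tau_{ij}=\theta\log J_\varphi$.
\end{proof}

\section{Conformal blocks}\label{S:blocks}

\subsection{The definition and an upper bound}
Let $V$ be holomorphic.

\begin{definition}
For $s\in U\cup\cS$, the space $\CB(s)$ of \textbf{conformal blocks} consists of the $\psi\in\oV$ such that $a[f]\psi=0$ for all $a\in\cG$ and $f\in H_d(s)$, where $d$ is the weight of $a$. For a polydisk $O$, let $W(O)\subset V\otimes\cO(O)$ be the $\cO(O)$-module spanned by the elements $a[f]^\tp v$, with $a\in\cG$, $f\in H_d(O)$ and $v\in V$.
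\end{definition}

By \ref{SS:family}(a), $\CB(s)$ is the annihilator of the values at $s$ of the elements of $W(O)$. Write $V_{\leq k}=\bigoplus_{j\leq k}V_j$.

\begin{proposition}\label{P:finite}
Let $O\subset U\cup\cS$ be a polydisk.
\begin{enumerate}
\item There is a $k$ such that $V\otimes\cO(O)=V_{\leq k}\otimes\cO(O)+W(O)$.
\item If $O$ is centred at a point $s_0$ with $q=0$ and is small enough, one can take $k=0$. In particular $\dim\CB(s)\leq1$ for all $s\in O$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $N$ be $2g$ times the largest weight occurring in $\cG$. Let $a\in\cG$, $m\geq N$, and let $v$ be homogeneous. By \ref{SS:family}(b), $W(O)$ contains an element $a_{-m}v+(\text{terms of lower weight})$. By Lemma \ref{L:gen}, the vectors $a_{-m}v$ span all $V_j$ with $j$ larger than some $k$. The claim follows by induction on the weight.

(2) Let $P=\prod_i(x-w_i)(x-z_i)$. Every $f\in P^d\,\C[x]$ belongs to $H_d(s_0)$. Indeed, in terms of the generator $(du/u)^{1-d}$ it vanishes on both branches of each node. So $\psi\in\CB(s_0)$ satisfies $\Res x^jP(x)^dY(a,x)\psi=0$ for all $j\geq0$ and $a\in\cG$. By Proposition \ref{P:rigid}, $\CB(s_0)\subset\C\Omega$.

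Let $\cO_0$ be the ring of germs at $s_0$, with maximal ideal $\mathfrak m$. Let $Q$ be the quotient of $V\otimes\cO_0$ by the submodule generated by $W(O)$ and $\Omega$. It is finitely generated by (1). The dual of $Q/\mathfrak mQ$ is $\{\psi\in\CB(s_0):(\Omega,\psi)=0\}=0$. By Nakayama's lemma, $Q=0$. After shrinking $O$, a basis of $V_{\leq k}$ therefore lies in $\cO(O)\Omega+W(O)$. Together with (1), this proves the claim.
\end{proof}

\subsection{Formal identities for the sewn state}
In this subsection $O\subset U$ is a polydisk centred at a point with $q=0$. All identities are identities of power series in $q$.

\begin{proposition}\label{P:sew}
Let $V$ be any self-dual VOA of CFT type. Then
$$a[f]\Phi_V=0,\qquad\theta\,\Phi_V=T[\xi_\theta]\Phi_V$$
for $a$ quasi-primary of weight $d\geq1$, $f\in H_d(O)$ and $\theta\in\{\partial_{w_i},\partial_{z_i},q_i\partial_{q_i}\}$.
\end{proposition}

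\begin{proof}
On the $i$-th neck, $f\,dx^{1-d}=\sum_{k,l\geq0}f_{kl}\,u^ku'^l\,(du/u)^{1-d}$, where the $f_{kl}$ are functions of the parameters other than $q_i$. Hence
\begin{equation}\label{E:match}
f=\sum f_{kl}\,q_i^l\,u^{k-l+d-1}\ \text{ near }w_i,\qquad
f=-(-1)^d\sum f_{kl}\,q_i^k\,u'^{\,l-k+d-1}\ \text{ near }z_i .
\end{equation}
The Taylor coefficients of $f$ in $q$ are holomorphic in $x$ away from the $w_i$, the $z_i$ and $\infty$. By \eqref{E:match} they are rational functions, so \eqref{E:residue} applies to each of them. The points $w_i$ and $z_i$ together contribute
$$\sum f_{kl}\Big(q_i^l\,(a_{k-l}\otimes1)-(-1)^dq_i^k\,(1\otimes a_{l-k})\Big)E(q_i),$$
which is zero by \eqref{E:casimir}. This proves the first identity.

On each neck, $\theta+\xi_\theta\partial_x$ differs from the local lift of Section \ref{SS:family} by a section of $K^{-1}$. So $\xi_\theta$ has expansions of the form \eqref{E:match} with $d=2$, plus one extra term. The extra term is $1$ near $w_i$ if $\theta=\partial_{w_i}$, it is $1$ near $z_i$ if $\theta=\partial_{z_i}$, and it is $u$ near $w_i$ if $\theta=q_i\partial_{q_i}$. The other terms cancel as before. In \eqref{E:residue} the extra term inserts $L_{-1}$ at $w_i$, $L_{-1}$ at $z_i$, or $L_0$ at $w_i$, respectively. In each case this insertion equals the action of $\theta$.
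\end{proof}

From now on we write $M=M(1)$.

\begin{proposition}\label{P:heis}
For $\theta$ as above, $\theta\,\cZ_M=(\Res\xi_\theta\beta)\,\cZ_M$.
\end{proposition}

\begin{proof}
Let $h\in M_1$ be the generator, so that $[h_m,h_n]=m\delta_{m,-n}$, $h_0=0$ and $\nu=\frac12h_{-1}^2\Omega$. Since $\eta_n$ has zero $A$-periods, it has a single valued primitive on the complement of the disks, with expansion
$$f_n=x^n-\sum_{m\geq1}\frac{b_{mn}}{m}x^{-m}.$$
On the $i$-th neck write $\eta_n=\sum c_{kl}u^ku'^l\,du/u$. The vanishing of the period gives $\sum c_{kk}q_i^k=0$, hence $c_{kk}=0$ for all $k$. So $\eta_n$ has the primitive $\sum_{k\neq l}c_{kl}u^ku'^l/(k-l)$ on the neck. Thus $f_n$ satisfies \eqref{E:match} with $d=1$, up to an additive constant on each side. The constants insert $h_0=0$, so the previous proof gives $h[f_n]\Phi_M=0$.

Apply $(\Omega,h_m\,\cdot\,)$ to this identity. We get $(\Omega,h_mh_n\Phi_M)=b_{mn}\cZ_M$ for $m,n\geq1$, and therefore
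$$(\Omega,T(x)\Phi_M)=\frac12\sum_{m,n\geq1}(\Omega,h_mh_n\Phi_M)\,x^{-m-n-2}=\beta(x)\cZ_M .$$
Now use the second identity of Proposition \ref{P:sew}.
\end{proof}

\section{Convergence and modular invariance}\label{S:proof}

\subsection{Convergence}
Let $V$ be holomorphic. A \textbf{solution} on an open subset of $\cS$ is a $\oV$-valued function $\psi$ with holomorphic components, such that $\psi(s)\in\CB(s)$ for all $s$ and $\theta\psi=T[\xi_\theta]\psi$ for all local vector fields $\theta$. Given the first condition, the second does not depend on the choice of $\xi_\theta$.

\begin{lemma}\label{L:cont}
A germ of a solution continues, as a solution, along every path in $\cS$.
\end{lemma}

\begin{proof}
It is enough to extend a germ $\psi$ at any point of a polydisk $O\subset\cS$ to all of $O$. By Proposition \ref{P:finite}(1) there is an $\cO(O)$-linear projection $r\colon V\otimes\cO(O)\to V_{\leq k}\otimes\cO(O)$ with $v-r(v)\in W(O)$ for all $v$. Then $(v,\psi)=(r(v),\psi)$. For $e$ in a basis of $V_{\leq k}$ and $\theta$ a coordinate vector field,
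$$\theta(e,\psi)=\big(r(T[\xi_\theta]^\tp e),\psi\big).$$
This is a finite linear system with coefficients holomorphic on $O$. Solving it along the segments issuing from the given point, we extend the functions $(e,\psi)$ holomorphically to $O$. The formula $(v,\psi)=(r(v),\psi)$ extends the other components. The equations defining a solution hold near the given point, so they hold on $O$ by the identity theorem.
\end{proof}

\begin{proposition}\label{P:conv}
The series $\cZ_V$ and $\cZ_M$ converge on $U$, and $\cZ_M$ has no zeros. Near each point with $q=0$, the series $\Phi_V$ converges and gives a solution where $q_1\cdots q_g\neq0$.
\end{proposition}

\begin{proof}
Every point of $U$ lies in a polydisk $O\subset U$ centred at a point $s_0$ with $q=0$. Put $\theta=\sum q_i\partial_{q_i}$. Suppose that a series $Z$ with constant term $1$ satisfies $\theta Z=\rho Z$, where $\rho=\sum\rho_nq^n$ is holomorphic on $O$. Then
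$$\log Z=\sum_{n\neq0}\frac{\rho_nq^n}{n_1+\dots+n_g},$$
so $Z$ converges on $O$ and has no zeros there. By Proposition \ref{P:heis}, this applies to $\cZ_M$.

Let $O_0\subset O$ be a small polydisk centred at $s_0$, as in Proposition \ref{P:finite}(2). By Proposition \ref{P:sew}, $\Phi_V$ annihilates $W(O_0)$. Hence for each $v\in V\otimes\cO(O_0)$ there is $\rho_v\in\cO(O_0)$ with
$$(v,\Phi_V)=\rho_v\,\cZ_V .$$
For $v=T[\xi_\theta]^\tp\Omega$ the left side is $\theta\cZ_V$. So $\cZ_V$ converges on $O_0$, and then so do all components of $\Phi_V$. The formal identities of Proposition \ref{P:sew} now say that $\Phi_V$ is a solution on $O_0\cap\cS$.

By Lemma \ref{L:cont}, $\cZ_V$ continues along all paths in $O\cap\cS$. The fundamental group of $O\cap\cS$ is generated by loops in $O_0\cap\cS$, so the continuation is single valued. Its Laurent expansion in $q$ converges on $O\cap\cS$ and is the series $\cZ_V$. Therefore $\cZ_V$ converges on $O$.
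\end{proof}

\subsection{Continuation to Teichm\"uller space}
Fix $O_0$ as in the last proof, and a base point $(s_*,X_*)\in\tS$ with $s_*\in O_0$. Continue $\Phi_V$ from this point along paths in $\tS$. Every branch satisfies
\begin{equation}\label{E:dZ}
\theta\,\cZ_V=(\Omega,T[\xi_\theta]\Phi_V).
\end{equation}
For a block $\psi\in\CB(s)$, the number $(\Omega,T[\xi]\psi)$ vanishes if $\xi\in H_2(s)$. It also vanishes if $\xi\in x^2\C[[x^{-1}]]$, because $L_n\Omega=0$ for $n\geq-1$. So the right side of \eqref{E:dZ} depends only on the class of $\xi_\theta$ in \eqref{E:KS}, and $\cZ_V$ is locally constant on the fibres of $\tS\to T_g$. Paths in $T_g$ lift to $\tS$, and $T_g$ is simply connected. By the monodromy theorem, there is a holomorphic function on $T_g$ whose pull-back is every branch of $\cZ_V$. We denote it again by $\cZ_V$.

The holomorphic one-form $\theta\mapsto\Res\xi_\theta\beta$ is defined on $T_g$ by Section \ref{SS:bergman}. Near $X_*$ its pull-back to $\tS$ is $d\log\cZ_M$, so it is closed everywhere. Hence $\cZ_M$ also extends to a holomorphic function on $T_g$, without zeros, and
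\begin{equation}\label{E:dZM}
\theta\log\cZ_M=\Res\xi_\theta\beta .
\end{equation}

\subsection{The transformation law}

\begin{theorem}\label{T:modular}
The holomorphic function $F=\cZ_V\cZ_M^{-c}$ on $T_g$ satisfies $\varphi^*F=J_\varphi^{c/2}F$ for every $\varphi\in\Gamma_g$.
\end{theorem}

\begin{proof}
Fix $\varphi$. Since $\cZ_V$ is not identically zero, the points $X$ near $X_*$ with $\cZ_V(X)\neq0$ and $\cZ_V(\varphi X)\neq0$ form a non-empty open set. Take such an $X$, and a point $(s,X)\in\tS$ near the base point, so that $s\in O_0$.

The points $X$ and $\varphi X$ are two markings of the same curve $C$. By conjugating the second Schottky group, choose $(\hat s,\varphi X)\in\tS$ so that $\infty$ maps to the same point $p\in C$. Let $x$ and $\hat x$ be the two Schottky coordinates at $p$. Let $\psi\in\CB(s)$ and $\hat\psi\in\CB(\hat s)$ be the values of branches of $\Phi_V$ at these two points of $\tS$. Both have non-zero vacuum component.

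The expression $\{\hat x,x\}dx^2$ is the difference of two projective structures, so it is a holomorphic quadratic differential on $C$. Hence $\Res f\{\hat x,x\}=0$ for $f\in H_2(s)$. By \eqref{E:coord}, $R$ maps $\CB(s)$ isomorphically onto $\CB(\hat s)$. Since $\dim\CB(s)\leq1$, the block $\hat\psi$ is a non-zero multiple of $R\psi$.

Let $\theta$ be a tangent vector at $X$, represented by $\xi\partial_x=\hat\xi\partial_{\hat x}$. The same vector field represents the image of $\theta$ at $\varphi X$. By \eqref{E:dZ} and \eqref{E:coord},
$$\theta\log\varphi^*\cZ_V=\frac{(\Omega,T[\hat\xi]R\psi)}{(\Omega,R\psi)}
=\theta\log\cZ_V-\frac c{12}\Res\xi\{\hat x,x\}.$$
By \eqref{E:dZM} and Lemma \ref{L:rauch},
$$\theta\log\varphi^*\cZ_M=\theta\log\cZ_M-\frac1{12}\Res\xi\{\hat x,x\}-\frac12\,\theta\log J_\varphi .$$
Subtracting $c$ times the second equation from the first cancels the Schwarzian. So $d\log\varphi^*F=d\log(J_\varphi^{c/2}F)$ on an open set. By the identity theorem,
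$$\varphi^*F=\chi(\varphi)\,J_\varphi^{c/2}F\quad\text{on }T_g$$
for a constant $\chi(\varphi)\in\C^*$. As $J$ is a cocycle, $\chi$ is a character of $\Gamma_g$.

The loop in $O_0\cap\cS$ that turns $q_1$ once around zero has as monodromy a Dehn twist about $A_1$. The series are single valued on $O_0$, and $J=1$ for this twist, so $\chi$ is trivial on it. Dehn twists about non-separating curves are all conjugate and generate $\Gamma_g$ \cite[Chapters 3 and 4]{FM}. Thus $\chi=1$.
\end{proof}

\section{Extension across the boundary divisors}\label{S:boundary}

By Theorem \ref{T:modular},
$$u_{V,g}=F\,(\omega_1\wedge\dots\wedge\omega_g)^{\otimes c/2}$$
is a holomorphic section of $\lambda_g^{\otimes c/2}$ on $\M_g$. By Proposition \ref{P:conv},
$$e=\cZ_M^{-2}\,\omega_1\wedge\dots\wedge\omega_g$$
is a frame of $\lambda_g$ over all of $U$. On the connected set $U\cap\cS$ we have
\begin{equation}\label{E:frame}
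u_{V,g}=\cZ_{V,g}\;e^{\otimes c/2}.
\end{equation}
The moduli map $U\to\oM_g$ is a submersion at the points with $q=0$, since the $w_i,z_i$ vary the pointed normalization and the $q_i$ smooth the nodes \cite[Chapter XI]{ACG}. So \eqref{E:frame} shows that $u_{V,g}$ extends holomorphically across an open subset of $\delta_0$.

Now let $1\leq i\leq g/2$. Let $s_1\in U_i$ consist of the parameters of the first $i$ handles, and $s_2\in U_{g-i}$ of the remaining ones. We let them vary in small polydisks centred at points with $q=0$, and we assume that $0$ lies outside the disks of $s_2$. Define $s(\epsilon)$ by replacing $(w_j,z_j,q_j)$ with $(\epsilon w_j,\epsilon z_j,\epsilon^2q_j)$ for $j\leq i$.

For small $\epsilon\neq0$ we have $s(\epsilon)\in U_g$. The curve $C_{s(\epsilon)}$ is obtained by plumbing $C_{s_1}$ at $\infty$ to $C_{s_2}$ at $0$, with parameter $\epsilon$. This family extends to $\epsilon=0$, where its moduli map is a submersion and sends $\{\epsilon=0\}$ into $\delta_i$.

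\begin{proposition}\label{P:deltai}
On this family, $e$ extends to a frame across $\epsilon=0$. The function $u_{V,g}/e^{\otimes c/2}$ extends holomorphically, with Taylor expansion
$$\sum_{k\geq0}\epsilon^k\sum_j\,(v_k^j,\Phi_{V,i}(s_1))
\sum_{n\in\N^{g-i}}\big(\Omega,\gamma_{n_1}(w_{i+1},z_{i+1})\cdots\gamma_{n_{g-i}}(w_g,z_g)v_k^j\big)\,q_{i+1}^{n_1}\cdots q_g^{n_{g-i}} .$$
\end{proposition}

\begin{proof}
The function $\cZ_{V,g}(s(\epsilon))$ is holomorphic for small $\epsilon\neq0$. We have
$$\epsilon^{2k}\gamma_k(\epsilon w,\epsilon z)=\epsilon^{L_0}\gamma_k(w,z)\epsilon^{-L_0}.$$
By commutativity of the rational correlation functions, we may place the fields of the first $i$ handles on the right. The Laurent expansion at $\epsilon=0$ of each coefficient of $q^n$ is then the one given by the displayed formula. It has no negative powers of $\epsilon$, so $\cZ_{V,g}(s(\epsilon))$ extends holomorphically to $\epsilon=0$.

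The same argument applies to $M$, and the value at $\epsilon=0$ is $\cZ_{M,i}(s_1)\,\cZ_{M,g-i}(s_2)\neq0$. On the fibres with $\epsilon=0$, the $A$-periods still identify $H^0(K)$ with $\C^g$. So $\omega_1\wedge\dots\wedge\omega_g$, and hence $e$, extends to a frame. We conclude by \eqref{E:frame}.
\end{proof}

This is the counterpart of \cite[Theorem 8.1]{CC} in the chart whose two gluing points are $\infty$ and $0$.

\begin{proof}[Proof of Theorem \ref{T:main}]
We have shown that $u_{V,g}$ extends across an open subset of every $\delta_i$. The curves in $\delta_i$ with exactly one node form a connected locus. Near a point of this locus, expand $u_{V,g}$ as a Laurent series in a local equation of $\delta_i$. The coefficients of the negative powers are holomorphic, so their vanishing propagates along the whole locus. The rest of the boundary has codimension at least two. By Hartogs' theorem, $u_{V,g}$ is a holomorphic section on $\oM_g$.

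Together with Proposition \ref{P:conv} and Theorem \ref{T:modular}, this proves (1). For (2), define $\phi_0$ by $\phi_0(e)=1$ and use \eqref{E:frame}.
\end{proof}

\begin{thebibliography}{DGT24}

\bibitem[AN03]{AN} T. Abe and K. Nagatomo, \emph{Finiteness of conformal blocks over compact Riemann surfaces}, Osaka J. Math. 40 (2003), 375--391.

\bibitem[AC87]{AC} E. Arbarello and M. Cornalba, \emph{The Picard groups of the moduli spaces of curves}, Topology 26 (1987), 153--171.

\bibitem[ACG11]{ACG} E. Arbarello, M. Cornalba and P. Griffiths, \emph{Geometry of algebraic curves, Volume II}, Springer, 2011.

\bibitem[BS88]{BS} A. Beilinson and V. Schechtman, \emph{Determinant bundles and Virasoro algebras}, Comm. Math. Phys. 118 (1988), 651--701.

\bibitem[Ber75]{Bers} L. Bers, \emph{Automorphic forms for Schottky groups}, Adv. Math. 16 (1975), 332--361.

\bibitem[CC26]{CC} S. Carpi and G. Codogni, \emph{Vertex operator algebras, partition functions and Teichm\"uller modular forms}, arXiv:2605.26972.

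\bibitem[Cod19]{Cod} G. Codogni, \emph{Vertex algebras and Teichm\"uller modular forms}, arXiv:1901.03079.

\bibitem[DGT21]{DGT1} C. Damiolini, A. Gibney and N. Tarasca, \emph{Conformal blocks from vertex algebras and their connections on $\oM_{g,n}$}, Geom. Topol. 25 (2021), 2235--2286.

\bibitem[DGT24]{DGT2} C. Damiolini, A. Gibney and N. Tarasca, \emph{On factorization and vector bundles of conformal blocks from vertex algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024), 241--292.

\bibitem[DM04]{DM} C. Dong and G. Mason, \emph{Holomorphic vertex operator algebras of small central charge}, Pacific J. Math. 213 (2004), 253--266.

\bibitem[FM12]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Fay73]{Fay} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[FBZ04]{FBZ} E. Frenkel and D. Ben-Zvi, \emph{Vertex algebras and algebraic curves}, second edition, Amer. Math. Soc., 2004.

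\bibitem[FHL93]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, \emph{On axiomatic approaches to vertex operator algebras and modules}, Mem. Amer. Math. Soc. 104 (1993), no. 494.

\bibitem[FS87]{FS} D. Friedan and S. Shenker, \emph{The analytic geometry of two-dimensional conformal field theory}, Nuclear Phys. B 281 (1987), 509--545.

\bibitem[GKV10]{GKV} M. Gaberdiel, C. Keller and R. Volpato, \emph{Genus two partition functions of chiral conformal field theories}, arXiv:1002.3371.

\bibitem[Gui24]{Gui} B. Gui, \emph{Convergence of sewing conformal blocks}, Commun. Contemp. Math. 26 (2024).

\bibitem[Hej75]{Hej} D. Hejhal, \emph{On Schottky and Teichm\"uller spaces}, Adv. Math. 15 (1975), 133--156.

\bibitem[KR87]{KR} V. Kac and A. Raina, \emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras}, World Scientific, 1987.

\bibitem[Li99]{Li99} H. Li, \emph{Some finiteness properties of regular vertex operator algebras}, J. Algebra 212 (1999), 495--514.

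\bibitem[Li02]{Li02} H. Li, \emph{Regular representations of vertex operator algebras}, Commun. Contemp. Math. 4 (2002), 639--683.

\bibitem[Li05]{Li05} H. Li, \emph{Abelianizing vertex algebras}, Comm. Math. Phys. 259 (2005), 391--411.

\bibitem[TUY89]{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19 (1989), 459--566.

\bibitem[TW23]{TW1} M. Tuite and M. Welby, \emph{Genus $g$ Zhu recursion for vertex operator algebras and their modules}, arXiv:2312.13717.

\bibitem[TW25]{TW2} M. Tuite and M. Welby, \emph{Genus $g$ Virasoro correlation functions for vertex operator algebras}, arXiv:2503.05553.

\bibitem[Zhu94]{Zhu94} Y. Zhu, \emph{Global vertex operators on Riemann surfaces}, Comm. Math. Phys. 165 (1994), 485--531.

\bibitem[Zhu96]{Zhu96} Y. Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. 9 (1996), 237--302.

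\end{thebibliography}

\end{document}
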